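\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PF}{{\rm PF}}
\newcommand{\ep}{\varepsilon}

\title[Infinite log-concavity and poles]{Infinite log-concavity and the poles of\\ P\'olya frequency sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The map $a_n\mapsto a_n^2-a_{n-1}a_{n+1}$ does not preserve P\'olya frequency (PF) sequences. It does preserve those with an entire generating function, and a class of polynomial sequences found by Br\"and\'en and Chasse. We study the set of all sequences whose iterates are all PF. When the dominant pole has order at least three, we prove that two iterates decide membership, and that the only members are shifts and rescalings of the Br\"and\'en--Chasse sequences. We also treat all sequences with at most three poles.

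We then construct members with infinitely many distinct poles. In this family membership is equivalent to an additive condition on the poles, a variant of the one defining Arf semigroups, and no finite number of iterates decides it.
\end{abstract}
\maketitle

\renewcommand\theenumi{\roman{enumi}}
\section{Introduction}
For a real sequence $A=\{a_n\}_{n=0}^\infty$, extended by $a_n=0$ for $n<0$, put
$$
\LL(A)=\{a_n^2-a_{n-1}a_{n+1}\}_{n=0}^\infty .
$$
Following Boros and Moll \cite{BM}, $A$ is called \emph{infinitely log-concave} if all the iterates $\LL^k(A)$ are nonnegative. One way to establish this property is to place $A$ in a class of nonnegative sequences which $\LL$ maps into itself. The natural candidate is the class $\PF$ of \emph{P\'olya frequency sequences}, those for which the matrix $(a_{j-i})_{i,j\geq0}$ has no negative minor.

\begin{theorem}[\cite{ASW,E}]\label{aswe}
A nonzero sequence lies in $\PF$ if and only if its generating function has the form
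\begin{equation}\label{form}
f(x)=\frac{x^m g(x)}{\prod_{i=1}^d(1-\beta_ix)},\qquad g(x)=ce^{\gamma x}\prod_{i\geq1}(1+\alpha_ix),
\end{equation}
where $m\in\NN=\{0,1,\ldots\}$, $0\leq d\leq\infty$, $c>0$, $\gamma,\alpha_i\geq0$, $\beta_1\geq\beta_2\geq\cdots>0$ and $\sum\alpha_i+\sum\beta_i<\infty$.
\end{theorem}

We say that $A$ has $d$ \emph{poles}, and call $1/\beta_1$ the \emph{dominant} pole. We set $\deg g=\infty$ when $g$ is not a polynomial.

\begin{conjecture}[{\cite[Conjecture 7.4]{MS}}]\label{ms}
If $A\in\PF$, then $\LL(A)\in\PF$.
\end{conjecture}

Br\"and\'en and Chasse \cite{BC} disproved this conjecture of McNamara and Sagan, and raised the problem of finding subclasses of $\PF$ that are closed under $\LL$. Every such subclass is contained in
$$
\KK=\{A:\ \LL^k(A)\in\PF\text{ for all }k\in\NN\}.
$$
Two large parts of $\KK$ are known.

\begin{theorem}[Br\"and\'en \cite{B}]\label{entire}
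A $\PF$-sequence without poles lies in $\KK$.
\end{theorem}

\begin{theorem}[Br\"and\'en and Chasse {\cite[Theorem 2.1]{BC}}]\label{poly}
A $\PF$-sequence with generating function $g(x)/(1-x)^d$, where $\deg g\leq d-3$, lies in $\KK$.
\end{theorem}

The sequences in Theorem \ref{poly} are the $\PF$-sequences $\{p(n)\}_{n\ge0}$ for which $p$ is a polynomial vanishing at $-1$ and $-2$. A converse is proved in \cite{BC}, under the assumption that $A$, $\LL(A)$ and $\LL^2(A)$ are all interpolated by polynomials. That assumption excludes further poles and transcendental numerators from the outset.

Much later work concerns particular sequences. Medina and Straub \cite{MeS} studied multiple log-concavity and the fixed points of $\LL$. Mao and Shi \cite{MaS} applied Theorems \ref{entire} and \ref{poly} to Hoggatt triangles. Xie and Zhang \cite{XZ} proved that the Boros--Moll sequences are infinitely log-concave, and Xie, Zhang and Zhang \cite{XZZ} gave a general criterion based on logarithmic curvature. These papers do not describe $\KK$.

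In Section \ref{main-results} we prove a converse to Theorem \ref{poly} with no interpolation hypothesis. It applies to every $\PF$-sequence whose dominant pole has order at least three. We also show that, among sequences with a finite number $d\geq3$ of poles, $\KK$ contains only rational generating functions. These results might suggest that $\KK$ contains little besides the two known classes. In Section \ref{lacunary} we show otherwise, by constructing infinite-dimensional families in $\KK$ with infinitely many distinct poles.

We fall short of a complete description of $\KK$. For sequences with at least four poles and a dominant pole of order one or two, we have only necessary conditions and the families just mentioned; see Question \ref{gauss}.

\section{Main results}\label{main-results}
We write $\LL f$ for the generating function of $\LL(A)$, and apply $\LL$ to functions on $\ZZ$ by the same formula as above. If $f(x)$ is replaced by $cx^mf(\lambda x)$, then $\LL f(x)$ is replaced by $c^2x^m\LL f(\lambda^2x)$. Shifts and positive rescalings therefore do not affect membership in $\KK$.

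\begin{theorem}\label{main}
Let $A\in\PF$ have a dominant pole of order at least three. The following are equivalent.
\begin{enumerate}
\item $A\in\KK$.
\item $\LL(A)$ and $\LL^2(A)$ lie in $\PF$.
\item In \eqref{form}, all the $\beta_i$ are equal and $\deg g\leq d-3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{finite}
Let $A\in\PF$ be given by \eqref{form} with $d<\infty$.
\begin{enumerate}
\item If $d\leq2$, then $A\in\KK$ if and only if $\LL(A),\LL^2(A)\in\PF$.
\item If $d\geq3$ and $\LL(A),\LL^2(A)\in\PF$, then $\deg g\leq d-3$.
\item If $d=3$, then $A\in\KK$ if and only if $g$ is constant.
\item If $d\geq4$ and the products $\beta_i\beta_j$, $i<j$, are distinct, then $\LL(A)\notin\PF$.
\end{enumerate}
\end{theorem}

By (iv), for almost every choice of $d\geq 4$ poles, Conjecture \ref{ms} fails for every numerator. The next corollary is a maximality property of the two known classes.

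\begin{corollary}\label{diff}
Suppose that $\mathcal C\subseteq\PF$ is closed under $\LL$ and under differentiation of generating functions. Then the generating function of each member of $\mathcal C$ is either entire, or rational with a single pole. If that pole has order at least three, then condition {\rm(iii)} of Theorem \ref{main} holds.
\end{corollary}

The situation is different when there are infinitely many simple poles. For $0<q<1$ and a finite or infinite set $S=\{0=s_0<s_1<\cdots\}\subseteq\NN$, let $A_S$ be the $\PF$-sequence generated by
\begin{equation}\label{AS}
\prod_{j\geq0}(1+q^{j+1/2}x)\Big/\prod_{s\in S}(1-q^{2s}x).
\end{equation}

\begin{theorem}\label{arf}
There is an absolute constant $q_0>0$ such that the following holds for all $0<q<q_0$, all $S$ and all $k\in\NN$. The sequences $\LL(A_S),\ldots,\LL^{k+1}(A_S)$ all lie in $\PF$ if and only if
$$
s_i+s_j-s_l\in S\qquad\text{whenever } l\leq k \text{ and } l<i<j.
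$$
In particular, $A_S\in\KK$ if and only if $u+v-w\in S$ for all $u>v>w$ in $S$.
\end{theorem}

\begin{example}
A numerical semigroup is called \emph{Arf} if it contains $u+v-w$ for all of its elements $u\geq v\geq w$; see \cite{Arf,RG}. Every Arf semigroup, for instance $\NN$ or $\{0,3,5,6,7,\ldots\}$, thus gives an infinitely log-concave sequence in $\KK$ with infinitely many poles.
\end{example}

\begin{example}
Let
$$
S=\{0,3,\ldots,3k\}\cup\{3k+1,3k+3,3k+4\}\cup\{n:n\geq3k+6\},
$$
and let $u>v>w$ be elements of $S$ with $w<3k$. If $v\leq3k$, then $u+v-w\in S$ because $S+3\subseteq S$. If $v>3k$, then $u+v-w\geq3k+7$. However, $(3k+4)+(3k+1)-3k\notin S$. The first $k$ iterates of $A_S$ therefore lie in $\PF$ and the next one does not. So in contrast with Theorem \ref{main}, no fixed number of iterates decides membership in $\KK$.
\end{example}

The simplest sequences not covered by our results are the columns of the $q$-Pascal triangle. McNamara and Sagan conjectured that these are infinitely log-concave coefficientwise in $q$ \cite[Section 5]{MS}.

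\begin{question}\label{gauss}
Let $0<q<1$ and $d\geq4$. Does the sequence generated by $1/\prod_{i=0}^{d-1}(1-q^ix)$ lie in $\KK$?
\end{question}

We turn to the proofs of Theorems \ref{main} and \ref{finite}. Both rest on a conflict of parities. The sign of a subdominant term of a $\PF$-sequence is fixed by the parity of the number of poles which precede it. The operator $\LL$ reverses this sign, but in the cases at hand it always produces an odd number of such poles.

Subtracting principal parts from \eqref{form} gives, for each $\lambda>0$ different from all $\beta_i$,
\begin{equation}\label{exp}
a_n=\sum_{\beta>\lambda}P_\beta(n)\beta^n+O(\lambda^n).
\end{equation}
Here $\beta$ runs over the distinct $\beta_i$, and $P_\beta$ is a polynomial whose degree is one less than the order of the pole $1/\beta$. Since $g>0$ on the positive axis,
\begin{equation}\label{sign}
\text{the leading coefficient of $P_\beta$ has sign }(-1)^{\#\{i\,:\,\beta_i>\beta\}}.
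\end{equation}

\begin{lemma}\label{dominant}
Suppose that $A\in\PF$ has a dominant pole of order $\mu\geq2$ and at least one other pole, and that $\LL(A)\in\PF$. Then $\mu$ is even. Moreover, $\LL(A)$ has a dominant pole of order $2\mu-3$ and at least one other pole.
\end{lemma}
\begin{proof}
We may assume $\beta_1=1$. By \eqref{exp} and \eqref{sign},
$$
a_n=P(n)+(-1)^\mu R(n)\beta^n+O(\lambda^n),\qquad\beta^2<\lambda<\beta<1,
$$
where $P$ and $R$ have positive leading coefficients and $\deg P=\mu-1$. For $\lambda<\lambda_1<\beta$ we get
$$
\LL(A)_n=\LL P(n)+(-1)^\mu\widetilde R(n)\beta^n+O(\lambda_1^n),
$$
where
$$
\widetilde R(n)=2P(n)R(n)-\beta^{-1}P(n+1)R(n-1)-\beta P(n-1)R(n+1).
$$
If $P\sim cn^{\mu-1}$, then $\LL P\sim(\mu-1)c^2n^{2\mu-4}$. The leading coefficient of $\widetilde R$ is negative, since $2-\beta-\beta^{-1}<0$. So the first two poles of $\LL(A)$ are $1$, of order $2\mu-3$, and $1/\beta$. Applying \eqref{sign} to $\LL(A)$ yields $(-1)^{\mu+1}=(-1)^{2\mu-3}$.
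\end{proof}

When $d$ is finite, the part of the second pole is played by the entire part of $f$. An \emph{exponential polynomial} is a finite sum $\sum P_\beta(n)\beta^n$ with $\beta>0$, regarded as a function on $\ZZ$. Its \emph{order} is $\sum(\deg P_\beta+1)$. A sequence is \emph{negligible} if it is $O(\lambda^n)$ as $n\to+\infty$ for every $\lambda>0$. The only negligible exponential polynomial is zero.

\begin{lemma}\label{remainder}
Let $A$ be given by \eqref{form} with $m=0$ and $1\leq d<\infty$, and put $N=\deg g-d$. There is a unique decomposition $a_n=p(n)+\ep_n$, $n\in\ZZ$, with $p$ an exponential polynomial and $\ep$ negligible. The order of $p$ is $d$, and
\begin{enumerate}
\item $(-1)^d\ep_n>0$ for $n\leq N$, and $\ep_n=0$ for $n>N$;
\item $\ep_n^2\geq\ep_{n-1}\ep_{n+1}$ for all $n$, and $\ep_{n+1}/\ep_n\to0$ as $n\to+\infty$ if $N=\infty$;
\item $(-1)^{d-1}p(n)>0$ for $n\leq-d$.
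\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sum h_nx^n$ and $(-1)^d\sum h_n^*x^n$ be the expansions of $1/\prod(1-\beta_ix)$ at $0$ and at $\infty$. The sequence $h^*$ is a convolution of $d$ one-sided geometric sequences. Hence it is log-concave, positive for $n\leq-d$, and zero for $n>-d$. Both expansions give $1$ when multiplied by $\prod(1-\beta_ix)$, so $h-(-1)^dh^*$ satisfies the associated linear recurrence on all of $\ZZ$. With $g=\sum g_jx^j$, set
$$
p(n)=\sum_jg_j\big(h_{n-j}-(-1)^dh^*_{n-j}\big),\qquad\ep_n=(-1)^d\sum_jg_jh^*_{n-j}.
$$
As $g$ is entire, these sums converge and $\ep$ is negligible. The function $p$ satisfies the same recurrence, so it is an exponential polynomial. Its order is $d$, because $f-\sum_{n\geq0}p(n)x^n$ is entire.

The numbers $g_j$ are log-concave and are positive exactly for $0\le j\leq\deg g$. This gives (i), and shows that $|\ep_n|$ is a convolution of log-concave sequences, hence log-concave. If $N=\infty$, the ratios $\ep_{n+1}/\ep_n$ are therefore nonincreasing, and their limit is $0$ since $\ep$ is negligible. Finally, (iii) follows from (i), because $p(n)=-\ep_n$ for $n<0$.
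\end{proof}

\begin{lemma}\label{flip}
In the setting of Lemma \ref{remainder}, suppose that $d\geq3$, $N\geq-2$ and $\LL(A)\in\PF$. Let $d'$ and $N'$ be the corresponding numbers for $\LL(A)$. Then $d$ is even, $d'$ is odd, $d'\geq3$, and $N'\geq-1$.
\end{lemma}
\begin{proof}
The function $\LL p$ is an exponential polynomial, and
\begin{equation}\label{eps}
\ep_n':=\LL(A)_n-\LL p(n)=2p(n)\ep_n-p(n+1)\ep_{n-1}-p(n-1)\ep_{n+1}+\ep_n^2-\ep_{n-1}\ep_{n+1}
\end{equation}
is negligible. So $d'$ is the order of $\LL p$.

Suppose that $d'\leq1$, so that $\LL p(n)=c\lambda^n$ with $c$ possibly zero. The relation $\LL p(n+1)=\lambda\LL p(n)$ may be written as
$$
p(n+1)\big(p(n+1)+\lambda p(n-1)\big)=p(n)\big(p(n+2)+\lambda p(n)\big).
$$
Since $p(n)>0$ for large $n$, the quotient $(p(n+1)+\lambda p(n-1))/p(n)$ is eventually constant. This forces $d\leq2$, a contradiction. Hence $d'\geq2$, and Lemma \ref{remainder} applies to $\LL(A)=\LL p+\ep'$.

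For $n\leq-2$ we have $\LL p(n)=\ep_n^2-\ep_{n-1}\ep_{n+1}\geq0$. By Lemma \ref{remainder}(iii), $d'$ is odd, and so $d'\geq3$.

If $N$ is finite, then \eqref{eps} gives $\ep'_{N+1}=-a_{N+2}\,\ep_N$, and $a_{N+2}>0$ because $N\geq-2$. If $N=\infty$, then $\ep_n'\sim-p(n+1)\ep_{n-1}$, since $\ep_{n+1}/\ep_n\to0$, $\ep_n/p(n)\to0$, and $p(n+1)/p(n)\to\beta_1$. In both cases $\ep'_n$ has sign $(-1)^{d+1}$ for some $n\geq-1$. By Lemma \ref{remainder}(i), $N'\geq-1$ and $d'\equiv d+1\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume $m=0$.

(i) If $p$ has order two, then $\LL p$ is a multiple of $(\beta_1\beta_2)^n$. If $p$ has order one, then $\LL p=0$. So $\LL^2(A)$ is negligible. If it lies in $\PF$, it has no poles, and Theorem \ref{entire} applies.

(ii) Suppose $N\geq-2$. By Lemma \ref{flip}, $d'$ is odd and $\LL(A)$ satisfies the hypotheses of the same lemma. A second application shows that $d'$ is even. Hence $N\leq-3$.

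For (iii) and (iv), note that if the $\beta_i$ are distinct, then $p(n)=\sum c_i\beta_i^n$ and
\begin{equation}\label{pairs}
\LL p(n)=-\sum_{i<j}c_ic_j\frac{(\beta_i-\beta_j)^2}{\beta_i\beta_j}(\beta_i\beta_j)^n.
\end{equation}

(iii) Necessity follows from (ii). For sufficiency it is enough to show that
$$
\LL\Big(\prod_{i=1}^3(1-\beta_ix)^{-1}\Big)=\prod_{i<j}(1-\beta_i\beta_jx)^{-1}.
$$
By continuity we may take the $\beta_i$ distinct. Here $p(0)=1$ and $p(-1)=p(-2)=0$, so $\LL(A)_n=\LL p(n)$ for $n\geq0$, and $\LL p$ takes the same three values at $0,-1,-2$. By \eqref{pairs} and Lemma \ref{remainder}, the two sides satisfy the same third order recurrence with the same initial values.

(iv) The $\beta_i$ are distinct, and $c_i$ has sign $(-1)^{i-1}$. The terms of \eqref{pairs} have distinct bases, and their signs add up to
$$
-\sum_{i<j}(-1)^{i+j}=\lfloor d/2\rfloor\geq2.
$$
If $\LL(A)$ were in $\PF$, these signs would alternate by \eqref{sign}, and their sum would be $0$ or $1$.
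\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii), and (iii) implies (i) by Theorem \ref{poly} after a shift and a rescaling. Assume (ii), and let $\mu\geq3$ be the order of the dominant pole. If there were another pole, Lemma \ref{dominant} would apply first to $A$ and then to $\LL(A)$, and would show that $2\mu-3$ is even. So all $\beta_i$ are equal and $d=\mu$. Theorem \ref{finite}(ii) now gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{diff}]
A function \eqref{form} has no positive zeros. If it has two distinct poles, then $|f|$ attains a minimum between two consecutive ones. So $f'$ has a positive zero and does not generate a $\PF$-sequence. Members of $\mathcal C$ therefore have at most one distinct pole. If there is one, then Theorem \ref{main} applies to $f''$, so $f''$ is rational, and hence so is the meromorphic function $f$. The last assertion is Theorem \ref{main} applied to $f$.
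\end{proof}

\section{Lacunary sequences with infinitely many poles}\label{lacunary}
We prove Theorem \ref{arf} by enlarging \eqref{AS} to a class that is stable under $\LL$. The tools are classical: Hadamard's integral for a coefficientwise product \cite{Ha}, and the location of zeros by a dominant term, as in the work of Hutchinson \cite{Hu}. Throughout, $q$ is smaller than a suitable absolute constant, and $C$ denotes absolute constants. In particular, no constant depends on $S$ or on the number of iterations.

Put $\rho_j=q^{-j-1/2}$ and $\eta_j=10^{-j-1}$. Let $\FF(S)$ be the set of functions
\begin{equation}\label{class}
f(x)=c\prod_{i=1}^M(x+u_i)\prod_{j\geq0}\Big(1+\frac x{r_j}\Big)\Big/\prod_{s\in S}(1-q^{2s}x),
\end{equation}
where $c>0$, $M\in\NN$, and the real numbers $u_i$ and $r_j$ satisfy
\begin{equation}\label{cond}
0<u_1\leq2q^{1/2},\qquad0<u_{i+1}\leq q^{1/2}u_i,\qquad|r_j/\rho_j-1|\leq\eta_j.
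\end{equation}
The function \eqref{AS} lies in $\FF(S)$.

\begin{theorem}\label{step}
Let $f\in\FF(S)$.
\begin{enumerate}
\item Suppose that $s+s'\in S$ for all distinct $s,s'\in S$. Then $\LL f$ generates a $\PF$-sequence. If $S=\{0\}$, then $\LL f$ is entire. Otherwise $\LL f(q^{-2s_1}x)\in\FF(S')$, where $S'=\{s_i-s_1:i\geq1\}$.
\item If $s+s'\notin S$ for some distinct $s,s'\in S$, then $\LL f$ does not generate a $\PF$-sequence.
\end{enumerate}
\end{theorem}

After $l$ steps, the hypothesis of (i) reads $s_i+s_j-s_l\in S$ for all $l<i<j$. So Theorem \ref{arf} follows by induction, with Theorem \ref{entire} taking over if the poles run out.

Fix $f\in\FF(S)$. We may assume $c=1$, and we write
$$
f(x)=x^MF(x),\qquad\LL f(x)=x^MB(x).
$$
Let $\gamma_s$ be the value of $(1-q^{2s}x)F(x)$ at $x=q^{-2s}$, and let
$$
\Omega_j=\{x:\rho_j/2\leq|x|\leq2\rho_j\}.
$$
We always write $|x|=q^{-t}$. On $\Omega_j$ we have $|t-j-\frac12|\leq\frac1{40}$. For $t\geq0$ and $0\leq a\leq t/2$, define
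$$
\varphi(t)=\sum_{j\geq0}(t-j-\tfrac12)_+-\sum_{s\in S}(t-2s)_+,\qquad\Theta(a,t)=\varphi(a)+\varphi(t-a)+t-2a.
$$

\begin{lemma}\label{size}
\begin{enumerate}
\item If $t\geq0$ has distance at least $1/8$ from $2\ZZ$, then $|F(x)|\leq Cq^{-\varphi(t)}$.
\item If $x\in\Omega_j$, then $|F(x)|\geq C^{-1}|1+x/r_j|\,q^{-\varphi(t)}$.
\item For $s\in S$ we have $C^{-1}\leq|\gamma_s|\,q^{\varphi(2s)}\leq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $F$ is a product and quotient of factors $1+y$, where $y$ is one of $u_i/x$, $x/r_j$ and $-q^{2s}x$. The quotient $|1+y|/\max(1,|y|)$ differs from $1$ by at most $\delta(y)=\min(|y|,|y|^{-1})$. Replacing each factor by $\max(1,|y|)$ gives $q^{-\varphi(t)}$ up to a bounded factor, because $\sum\eta_j<1$.

In each of the three families, $\delta(y)$ decays geometrically away from $|y|=1$. Under the hypothesis of (i), the sum of the $\delta(y)$ is therefore $O(q^{1/8})$ once we omit the factor $1+x/r_j$ for which $j+\frac12$ is closest to $t$. The omitted factor is at most $2\max(1,|y|)$ in modulus, which proves (i). In (ii) we keep that factor, for which $\max(1,|y|)\leq3$. In (iii) the vanishing factor has been removed, and the remaining $\delta(y)$ add up to $O(q^{1/2})$.
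\end{proof}

\begin{lemma}\label{convex}
For $0\leq a\leq t/2$,
\begin{equation}\label{gain}
\Theta(0,t)-\Theta(a,t)\geq at/4+2a-3/8.
\end{equation}
If $a$, $b$ and $t$ are even integers with $0\leq a\leq b\leq t/2$, then
\begin{equation}\label{gain2}
\Theta(a,t)-\Theta(b,t)\geq2(b-a).
\end{equation}
\end{lemma}
\begin{proof}
The graph of $\sum_{j}(t-j-\frac12)_+$ consists of the tangents to $t^2/2$ at the integers. The graph of $\sum_{s\in\NN}(t-2s)_+$ consists of the chords of $t^2/4+t/2$ between consecutive even integers. Hence
$$
\varphi(t)=t^2/4-t/2+\psi(t)-e(t),\qquad\psi(t)=\sum_{s\in\NN\setminus S}(t-2s)_+,
$$
where $0\leq e(t)\leq\frac18+\frac14$, and $e$ vanishes at the even integers. The function $\psi$ is convex with $\psi(0)=0$, so $\psi(t)\geq\psi(a)+\psi(t-a)$. The left side of \eqref{gain} is thus at least $a(t-a)/2+2a-3/8$. On the even integers $\varphi$ agrees with a convex function, so there $\varphi(a)+\varphi(t-a)$ is nonincreasing for $a\leq t/2$. This gives \eqref{gain2}.
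\end{proof}

\begin{lemma}\label{poles}
The function $\LL f$ is meromorphic in the plane. Its poles are simple, and they are exactly the points $q^{-2N}$ for which $N$ is a sum of two distinct elements of $S$.
\end{lemma}
\begin{proof}
The expansion \eqref{exp} reads $a_n\sim\sum_s\gamma_sq^{2s(n-M)}$. As in \eqref{pairs}, the coefficients of $\LL f$ have an expansion of the same kind, in which the coefficient of $q^{2N(n-M)}$ is
$$
-\sum_{\substack{s<s'\text{ in }S\\s+s'=N}}\gamma_s\gamma_{s'}\big(q^{s-s'}-q^{s'-s}\big)^2.
$$
This proves meromorphy and shows that there are no other poles. By Lemma \ref{size}(iii), the modulus of the term indexed by $s$ is within a bounded factor of $q^{-\Theta(2s,2N)}$. By \eqref{gain2}, the term with the least $s$ exceeds the sum of the moduli of all the others. So a nonempty sum does not vanish.
\end{proof}

The next lemma says that outside the unit disk, $\LL$ behaves like a linear operator. For $s\in S$ put
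$$
R_s(x)=-\gamma_sF(q^{2s}x)\frac{(1-q^{4s}x)^2}{q^{4s}x}.
$$

\begin{lemma}\label{linear}
If $x\in\Omega_j$ and $|1+x/r_j|\geq\eta_j$, then $|B(x)-R_0(x)|<|R_0(x)|$. In particular, this holds on both boundary circles of $\Omega_j$.
\end{lemma}
\begin{proof}
For $0<|x|<1$, expanding in power series shows that
\begin{equation}\label{hadamard}
\LL f(x)=\frac1{2\pi i}\oint_{|w|=\sqrt{|x|}}f(w)f(x/w)\Big(1-\frac x{w^2}\Big)\frac{dw}w.
\end{equation}
The same formula holds with $B$ and $F$ in place of $\LL f$ and $f$. The contour winds once around the origin, encloses the poles $w=q^{2s}x$, and excludes the poles $w=q^{-2s}$. For $x\notin[0,\infty)$ these two families lie on different rays. A contour with the same properties then exists, and integration over it continues $B$ analytically.

Let $x\in\Omega_j$, and move this contour back to the circle $|w|=\sqrt{|x|}$. We cross the poles $q^{-2s}$ and $q^{2s}x$ with $2s<t/2$. They contribute
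$$
\gamma_sF(q^{2s}x)(1-q^{4s}x)\qquad\text{and}\qquad\gamma_sF(q^{2s}x)\big(1-(q^{4s}x)^{-1}\big),
$$
whose sum is $R_s(x)$. Therefore
$$
B(x)=I(x)+\sum_{s\in S,\ 2s<t/2}R_s(x),
$$
where $I(x)$ is the integral over the circle. By continuity this holds on all of $\Omega_j$.

The numbers $t/2$ and $t-2s$ have distance at least $1/8$ from $2\ZZ$. So Lemma \ref{size} gives
$$
|I(x)|\leq Cq^{-\Theta(t/2,t)},\qquad|R_s(x)|\leq Cq^{-\Theta(2s,t)},
$$
and
$$
|R_0(x)|\geq C^{-1}|1+x/r_j|\,q^{-\Theta(0,t)}.
$$
Since $t\geq j+\frac12-\frac1{40}$, the right side of \eqref{gain} is at least $(j+1)/10$ for $a=t/2$. It is at least $(j+1)/10+s$ for $a=2s\geq2$. Summing over $s$, we obtain
$$
|B(x)-R_0(x)|\leq\frac{Cq^{(j+1)/10}}{|1+x/r_j|}\,|R_0(x)|.
$$
For small $q$ we have $Cq^{(j+1)/10}<\eta_j$ for all $j$. On the boundary of $\Omega_j$ we have $|1+x/r_j|\geq0.4>\eta_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
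(ii) Let $N=s+s'\notin S$, and consider the annulus
$$
2\rho_{2N-1}<|x|<\rho_{2N}/2.
$$
In it $R_0$ has neither zeros nor poles, while by Lemma \ref{poles} the function $B$ has exactly one pole, which is simple. By Lemma \ref{linear} and the argument principle, $B$ has exactly one zero in the annulus, counted with multiplicity. The same lemma shows that the real function $B/R_0$ is positive at both points where the boundary meets the negative axis. Hence the zero is not negative, and $\LL f$ is not of the form \eqref{form}.

(i) By Lemma \ref{poles}, the function
$$
G(x)=\LL f(x)\prod_{s\in S\setminus\{0\}}(1-q^{2s}x)
$$
is entire, and $G(0)>0$. We first find some negative zeros of $G$, and then show that there are no other zeros.

The function $R_0$ changes sign between the points $-r_j(1\pm\eta_j)$. By Lemma \ref{linear} so does $B$. Thus $G$ has a zero $-\tilde r_j$ with
\begin{equation}\label{outer}
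|\tilde r_j/\rho_j-1|\leq(1+\eta_j)^2-1\leq3\eta_j.
\end{equation}

Next let $1\leq i\leq M$, and let $\rho$ be $u_i/10$ or $10u_i$. Set $n=M-i$ in the first case and $n=M-i+1$ in the second. By \eqref{cond}, on the circle $|w|=\rho$ we have
$$
f(w)=\kappa w^n(1+\theta(w)),\qquad\kappa>0,\qquad|\theta(w)|\leq\tfrac1{10}+O(q^{1/2})\leq\tfrac18.
$$
The kernel $1-x/w^2$ in \eqref{hadamard} has mean $1$ and modulus at most $2$. For $x=-\rho^2$ this gives
$$
\Big|\frac{\LL f(x)}{\kappa^2x^n}-1\Big|\leq2\Big(\big(\tfrac98\big)^2-1\Big)<1,
$$
so $\LL f(-\rho^2)$ has sign $(-1)^n$. Hence $G$ has a zero $-v_i$ with $u_i^2/100<v_i<100u_i^2$. It follows that
\begin{equation}\label{inner}
v_1\leq400q,\qquad v_{i+1}\leq10^4q\,v_i\leq q^{1/2}v_i.
\end{equation}
In particular, all the zeros found so far are distinct.

Let $H(x)=\prod_i(x+u_i)\prod_j(1+x/r_j)$ be the numerator of $f$. On the circle $|x|=2\rho_j$, Lemma \ref{linear} says that
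$$
|G(x)-G_0(x)|<|G_0(x)|,\qquad\text{where } G_0(x)=-\gamma_0H(x)(1-x)/x.
$$
The winding number of $G_0$ along this circle is $M+j+1$. So the zeros of $G$ inside the circle are exactly $-v_1,\ldots,-v_M,-\tilde r_0,\ldots,-\tilde r_j$. The same inequality and the maximum principle show that $G$, like $H$, has order zero. By Hadamard's factorization theorem,
$$
\LL f(x)=c'\prod_{i=1}^M(x+v_i)\prod_{j\geq0}\Big(1+\frac x{\tilde r_j}\Big)\Big/\prod_{s\in S\setminus\{0\}}(1-q^{2s}x),\qquad c'>0.
$$
This is of the form \eqref{form}, and it is entire if $S=\{0\}$.

Finally let $S\neq\{0\}$. The function $\LL f(q^{-2s_1}x)$ has the form \eqref{class} with $S'$ in place of $S$. Its parameters are $r_j'=q^{2s_1}\tilde r_{j+2s_1}$ and
$$
(u_1',u_2',\ldots)=q^{2s_1}(\tilde r_{2s_1-1},\ldots,\tilde r_0,v_1,\ldots,v_M).
$$
By \eqref{outer} we have $|r_j'/\rho_j-1|\leq3\eta_{j+2s_1}\leq\eta_j$, as well as $u_1'\leq2q^{1/2}$ and $\tilde r_{j-1}\leq2q\,\tilde r_j$. Together with \eqref{inner}, this verifies \eqref{cond}.
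\end{proof}

\end{document}
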